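\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\xf}{\mathbf{x}}
\newcommand{\qf}{\mathbf{q}}
\newcommand{\kf}{\mathbf{k}}
\newcommand{\pf}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\Vi}{V_{\rm in}}
\newcommand{\Vo}{V_{\rm out}}
\newcommand{\aem}{\alpha_{\rm em}}

\begin{document}

\title{\bf A Nonperturbative Dipole Formula\\
from Null Plane Momentum Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive a dipole formula for photon-proton scattering without using
perturbation theory or quark states. The dipole size and momentum fraction
are replaced by a gauge invariant observable, the transverse density of
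light-cone momentum. We show that the scattering conserves this density up
to power corrections. The absorption probability at given impact parameter
is then an incoherent sum over density configurations. Each term contains a
photon wave function defined in the vacuum and a positive bounded operator.
This operator does not depend on the photon's virtuality or polarisation and
also describes pion-proton scattering. The formula applies to the complete
amplitude, down to $Q^2=0$, and at fixed resolution its error is
$O(s^{-1/2+\epsilon})$ for every $\epsilon>0$. We assume locality with a
mass gap, the known form of modular Hamiltonians on a null plane, and two
standard short distance bounds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the dipole picture \cite{NZ,Mueller} a photon of high energy turns into a
quark-antiquark pair long before it reaches the proton. The cross section is
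an integral over the size of the pair and its momentum fraction, weighted
with the square of a wave function. Two ideas enter here. The first, due to
Gribov and Ioffe \cite{Gribov,Ioffe}, is that the formation of the hadronic
state can be separated from its scattering. The second is that transverse
positions and longitudinal momenta are frozen during the collision, so that
different configurations do not interfere. They then play the role of the
diffractive eigenstates of Good and Walker \cite{GW,MP}. For scattering in an
external field this was shown by Bjorken, Kogut and Soper \cite{BKS}.

Ewerz and Nachtmann \cite{EN1} asked how much of this survives outside
perturbation theory. They classified the contributions to the Compton
amplitude by their quark lines and argued that two classes are leading at
high energies. In one of them they found a dipole-like term. They also found
two corrections, a rescattering term at the photon vertex and an amplitude
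${\cal M}^{(b)}$ with two quark loops, neither of which need be small at low
$Q^2$. To reach the dipole formula in \cite{EN2} they had to drop both. They
further had to assume that quarks have a mass shell and that the scattering
is diagonal in the dipole size and the momentum fraction.

The dipole formula has since been developed much further. It is embedded in
the Wilson line expansion \cite{Balitsky}, and it is known at next-to-leading
order \cite{BC}, including quark masses \cite{BLP}. Corrections to the
eikonal approximation \cite{ABCT,Chirilli} and effects of finite energy
\cite{BLMT} have been calculated. In all these works the photon side is
expanded in $\alpha_s$, and the frozen variables are those of partons. A
representation valid at any coupling has been obtained for conformal theories
\cite{CCP}, but it rests on conformal symmetry. We know of no derivation of
the freezing property for a confining theory.

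In the present paper we give such a derivation from general principles. In
place of the positions and momenta of partons we use
\be\label{E}
\cE(\xf)=\int dx^-\,T^{++}(x^+=0,x^-,\xf)\,,
\ee
where $T^{\mu\nu}$ is the energy-momentum tensor and $\xf$ is the transverse
position. For a free quark-antiquark pair $\cE$ is a sum of two delta
functions, whose positions and weights are the usual dipole variables. In the
interacting theory the operators (\ref{E}) are still positive and commute with
each other \cite{FLPW,CTT}. They can therefore be measured jointly, a fact
recently used in the study of scale and conformal invariance, see
\cite{Nakayama}. Our result for the cross section per unit area in impact
parameter has the form
\be\label{schem}
\frac{d\sigma_{\gamma^*p}}{d^2b}
=e^2\int dz\;2\,\langle\Psi(z),\cN_\bb\,\Psi(z)\rangle+O(s^{-1/2+\epsilon})\,,
\qquad 0\le\cN_\bb\le2\,.
\ee
Here $z$ labels the configurations of $\cE$, and $\Psi(z)$ is the component of
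the photon's hadronic state with configuration $z$. The precise statement,
including the averaging over wave packets, is given in
(\ref{main1})--(\ref{main3}).

This improves on \cite{EN1,EN2} in three respects. The formula holds for the
complete amplitude, so the rescattering term and ${\cal M}^{(b)}$ do not have
to be dropped or added. No quark mass shell is needed. Finally, the
diagonality of the scattering is derived, with a bound on the error. We do not
show that $\Psi(z)$ is close to the lowest order quark-antiquark wave
function, which at low $Q^2$ is not expected.

Section \ref{sec:main} contains the assumptions and the derivation, and section
\ref{sec:sum} a summary. Two technical parts are deferred to the appendices.

\section{Null plane techniques and the dipole formula}
\label{sec:main}

We consider the reaction $\gamma^{(*)}(q)+p(p)\to X$ in lowest order in
$\aem=e^2/4\pi$. Its cross section is given by the absorptive part of the
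forward Compton amplitude. We use $x^\pm=(x^0\pm x^3)/\sqrt2$, write
transverse vectors in bold face, and set $m_p=1$. The proton is nearly at rest
and the photon has $q^+$ of order $\nu\gg1$, so that $s=(p+q)^2$ is of order
$\nu$. We fix a number $0<\delta<1/16$ and introduce a time $T$ and a mass
$\Lambda$,
\be\label{scales}
T=\nu^{\delta}\,,\qquad \Lambda^2=\nu^{1-2\delta}\,.
\ee
Constants $C$ may depend on the theory, on $\delta$ and on the fixed wave
packet profiles. They do not depend on $\nu$, on the impact parameter, or on
the resolution introduced below. By $O(T^{-\infty})$ we mean a quantity whose
norm is $O(T^{-N})$ for every $N$.

The idea of the derivation is simple. The current acts during a light-cone
time of order $\nu$, whereas the proton can be prepared within the much
shorter time $T$. The early part of the current is spacelike to an operator
$\Vi$ which creates the proton before the collision. The late part is
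spacelike to an operator $\Vo$ which creates the same proton afterwards. Hence
the final state is $(\Vi-\Vo)\Phi$, where $\Phi$ is produced by the current
from the vacuum. A similar arrangement of operators in opposite wedges is used
in the conformal Regge limit \cite{CCP} and in the bound on chaos \cite{MSS}.

It then remains to show that $\Vi-\Vo$ almost commutes with $\cE$. This holds
for two reasons. Causality limits the transverse motion of the momentum
density during the time $T$ to distances of order $T/\sqrt\nu$. In addition,
the proton carries only a fraction of order $1/\nu$ of the total $P^+$, so
that creating it hardly changes the density. We now make these steps precise.

\subsection{Assumptions}
\label{sec:ass}

As in any axiomatic argument, the following properties are assumed for QCD.

\medskip\noindent
{\bf (A) Locality and spectrum.}
The gauge invariant fields generate a Poincar\'e covariant net of von Neumann
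algebras $\cF({\cal O})$ with normal commutation relations \cite{Araki}. The
vacuum $\Omega$ is unique and cyclic, and there is a mass gap. The mass shells
of the proton and the charged pion are isolated in their charge sectors. If
the test function $f$ is supported in ${\cal O}$, the closure of the smeared
current $J(f)=\int d^4x\,f_\mu J^\mu$ is affiliated with the bosonic part of
$\cF({\cal O})$. For some integer $r$ it obeys an energy bound \cite{FH,DSW},
\be\label{Hbound}
\|J(f)(1+P^0)^{-r}\|\le C\|f\|_r\,,\qquad
\|f\|_r=\sum_\mu\sum_{|\beta|\le r}\int d^4x\,|\partial^\beta f_\mu|\,.
\ee

\medskip\noindent
{\bf (B) Null planes.}
For smooth real functions $h(\xf)$, bounded and with bounded gradient, let
\be
P_\tau[h]=e^{iP^-\tau}\int d^2x\,h(\xf)\,\cE(\xf)\;e^{-iP^-\tau}\,,\qquad
U^\tau_h=e^{iP_\tau[h]}\,.
\ee
For fixed $\tau$ the $P_\tau[h]$ are strongly commuting self-adjoint
operators. They are linear in $h$, non-negative for $h\ge0$, and
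$P_\tau[1]=P^+$. A cut $x^-=c(\xf)$ of the plane $x^+=\tau$ defines the
region spacelike to it on one side,
\be\label{region}
\cR(\tau,c)=\Big\{x:\ x^+<\tau\,,\ \
x^->c(\xf')-\frac{|\xf-\xf'|^2}{2(\tau-x^+)}\ \mbox{ for all }\xf'\Big\}\,.
\ee
Conjugation with $U^\tau_h$ maps the algebra of $\cR(\tau,c)$ onto that of
$\cR(\tau,c+h)$, and likewise for the causal complements. The vacuum modular
operator of $\cR(\tau,c)$ is $e^{-2\pi K(\tau,c)}$ with
\be\label{K}
K(\tau,c)=\int d^2x\,dx^-\,(x^--c)\,T^{++}(\tau,x^-,\xf)
=K_0+\tau P^--P_\tau[c]\,.
\ee
Here $K_0$ is the boost generator, and the equation holds on the smooth
vectors of the Poincar\'e group. These are the results of Casini, Test\'e and
Torroba (\cite{CTT}, eq.\ (1.7) and section 5), who derive them for conformal
theories and their relevant deformations. They imply
$|P_\tau[h]|\le\|h\|_\infty P^+$, and hence $U_h^\tau\Omega=\Omega$.

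\medskip\noindent
{\bf (C) Short distances.}
The ratio $R$ for $e^+e^-$ annihilation into hadrons and the proton structure
function $F_2$ satisfy
\be\label{short}
\int_0^{S}dM^2\,R(M^2)\le CS\,,\qquad\int_0^1dx_B\,F_2(x_B,Q^2)\le C
\ee
for large $S$ and $Q^2$. Both bounds are standard consequences of asymptotic
freedom, the second being a weak form of the momentum sum rule \cite{GrossW}.

\subsection{Wave packets and the photon wave function}
\label{sec:wf}

Let $\psi$ be a normalised proton wave packet of the Haag--Ruelle type with
small momenta, as specified in appendix \ref{appB}. We denote its transverse
translate by $\psi_\bb$. For the photon we put $w=q^+/\nu$,
$d\tilde q=dq^+d^2q/((2\pi)^32q^+)$ and $\theta=x^+/2\nu$, and define
\be\label{f}
f_{t\mu}(x)=\varphi(t+\theta)\int d\tilde q\;u(w,\qf)\,\varepsilon_\mu\,
e^{-iq^+x^-+i\qf\cdot\xf}\,,\qquad
\varphi(\theta)=\int\frac{dy}{2\pi}\,\hat\varphi(y)\,e^{iy\theta}\,.
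\ee
The functions $u$ and $\hat\varphi$ are smooth, with compact supports in $w>0$
and $y\ge0$. They are normalised by
$\int d\tilde q\,|u|^2=\int d\theta\,|\varphi|^2=1$. The polarisation is
\be\label{pol}
\varepsilon\cdot J=J^1-\frac{q^1}{q^+}J^+\quad({\rm T})\,,\qquad\qquad
\varepsilon\cdot J=\frac{J^+}{q^+}\quad({\rm L})\,.
\ee
The Fourier components of $f_t$ have $q^-=-y/2\nu$ and virtuality
$Q^2=wy+\qf^2\ge0$. The window in $Q^2$ can be as narrow as we like and may
extend to $Q^2=0$. The parameter $t$ fixes the time at which the proton
crosses the packet. The absorption profile is
\be\label{Gamma}
\Gamma_\gamma(\bb)=e^2\int dt\,\|J(f_t)\psi_\bb\|^2\,.
\ee
We show in appendix \ref{appA} that
\be\label{flux}
\int d^2b\,\Gamma_\gamma(\bb)
=\int\frac{dy}{2\pi}\,|\hat\varphi(y)|^2\,\bar\sigma(y)\,,
\ee
where $\bar\sigma$ is $\sigma_T$ or $\sigma_L/Q^2$, averaged over the two wave
packets.

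Next we separate the part of the current which acts close to the proton. Let
$n_0$ be an integer with $\delta(n_0-1)\ge r+2$. Choose a smooth real function
$\hat\chi$ with support in $[1,2]$, with integral 1, and with vanishing moments
of orders $1,\dots,n_0-1$. Then
\be
\chi(\theta)=\int d\lambda\,\hat\chi(\lambda)\,e^{i\lambda\theta}
=1+O(\theta^{n_0})\,.
\ee
We split
\be\label{split}
f_t=g_t+f_t^{\rm rem}\,,\qquad f_t^{\rm rem}=f_t\,\chi(\Lambda^2\theta)\,.
\ee
The remainder contains only spacelike momenta with $Q^2$ of order $\Lambda^2$.
It is therefore controlled by the momentum sum rule, and in appendix
\ref{appA} we find
\be\label{rem}
\int dt\int d^2b\,\|J(f_t^{\rm rem})\psi_\bb\|^2\le C\nu^{-1+4\delta}\,.
\ee
The function $g_t$ contains only momenta with $q^+>0$ and $q^2\le0$, so that
$J(g_t)\Omega=0$.

The hadronic state of the photon is the state created by the half of $g_t$
that precedes the collision. With the step function $\Theta$ it is
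\be\label{Phit}
\Phi_t=J\big(\Theta(-x^+)g_t\big)\,\Omega
=\int\frac{dy}{2\pi}\,\hat\varphi(y)\,e^{iyt}\,\Phi(y)\,.
\ee
Since $n_0>r$, the truncated function has a finite norm (\ref{Hbound}). The
integration over $x^+<0$ gives
\begin{align}
\Phi(y)&=-i\int\frac{d^4k}{(2\pi)^4}\,u(w,\kf)\,d(k,y)
\int d^4x\,e^{-ikx}\,\varepsilon\cdot J(x)\,\Omega\,,\label{Phi}\\
d(k,y)&=\frac1{Q^2+M^2}
-\int\frac{d\lambda\,\hat\chi(\lambda)}{Q^2+M^2+w\lambda\Lambda^2}\,,
\label{d}
\end{align}
where now $w=k^+/\nu$, $M^2=k^2$ and $Q^2=wy+\kf^2$. This is Gribov's
superposition of hadronic states \cite{Gribov}, cut off at $M\sim\Lambda$. It
makes no reference to the target. The vacuum correlator of two currents has
the Fourier transform $(k^\mu k^\nu-g^{\mu\nu}k^2)R/6\pi$ in the forward cone.
Hence
\be\label{norm}
e^2\|\Phi(y)\|^2=\frac{\aem}{3\pi}\int d\tilde k\,|u|^2\int dM^2\,R(M^2)\,d^2
\times\begin{cases}M^2&({\rm T})\\1&({\rm L})\,.\end{cases}
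\ee

We shall measure momenta with the operator and norm
\be
H=1+P^-+P^+/\nu\,,\qquad\|X\|_H=\|H^{1/2}X\|\,.
\ee
On $\Phi(y)$ we have $H\le C(1+M^2/\nu)$. The function $d$ and each of its
$y$-derivatives are bounded by a constant times $\min(M^{-2},\Lambda^2M^{-4})$.
With (\ref{short}), Plancherel's theorem and integration by parts in $y$ we get
\be\label{Phibounds}
\int dt\,\|\Phi_t\|_H^2\le C\ln\nu\,,\qquad\quad
\Phi_t=O(|t|^{-\infty})\quad\mbox{for }|t|>T\,.
\ee

\subsection{Transverse motion of the momentum density}
\label{sec:speed}

Positivity of $\cE$ follows from comparing two cuts of one null plane
\cite{FLPW}. Here we compare cuts of two different planes. Let
$|\nabla h|\le L$ and $\tau_0>0$. We claim that
\be\label{incl}
\cR\big(\tau-\tau_0,\,h+\tfrac12\tau_0L^2\big)\subset\cR(\tau,h)\,.
\ee
Let $x$ lie in the region on the left, and put $a=\tau-\tau_0-x^+>0$. For
given $\xf'$ let $\xf''=\xf+a(\xf'-\xf)/(a+\tau_0)$. We have
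\[
h(\xf')-h(\xf'')\le L|\xf'-\xf''|
\le\tfrac12\tau_0L^2+\frac{|\xf'-\xf''|^2}{2\tau_0}\,.
\]
Using (\ref{region}) at the point $\xf''$ we obtain
\[
x^->h(\xf')-\frac{|\xf'-\xf''|^2}{2\tau_0}-\frac{|\xf-\xf''|^2}{2a}
=h(\xf')-\frac{|\xf-\xf'|^2}{2(a+\tau_0)}\,,
\]
which proves (\ref{incl}).

Modular Hamiltonians are monotonic: the smaller of two nested algebras has the
smaller $K$, in the sense of expectation values, see for instance
\cite{Witten}. When we insert (\ref{K}) for the two regions in (\ref{incl}),
the boost generator cancels. Doing this for $h$ and for $-h$ we find
\be\label{speed}
\pm\big(P_\tau[h]-P_{\tau'}[h]\big)\le|\tau-\tau'|\,\big(P^-+\tfrac12L^2P^+\big)\,.
\ee
The inequality extends by continuity from smooth vectors to all vectors with
$\|X\|_H<\infty$. For a free particle it reduces to
$L|\kf|\le k^-+\frac12L^2k^+$. In the form (\ref{speed}) it holds for arbitrary
states of the interacting theory.

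We apply (\ref{speed}) to $h/(L\sqrt\nu)$ and obtain
\be\label{speed2}
\pm\big(P_\tau[h]-P_0[h]\big)\le|\tau|\,\eta H\,,\qquad
\eta=\eta(h)=\|h\|_\infty+\sqrt\nu\,\|\nabla h\|_\infty\,.
\ee
For $\eta\le1$ this has the following three consequences:
\begin{align}
\|U^\tau_hX\|_H&\le C\|X\|_H\,,\label{U1}\\
|\langle Y,(U^\tau_h-U^0_h)X\rangle|&\le C|\tau|\,\eta\,\|Y\|_H\|X\|_H\,,\label{U2}\\
\|(U^\tau_h-U^0_h)X\|^2&\le C|\tau|\,\eta\,\|X\|_H^2\,.\label{U3}
\end{align}

To prove them we may restrict to a subspace of bounded $P^+$, since $P^+$
commutes with all operators involved. There $P_0[h]$ is bounded, and
$P_\tau[h]=e^{i\tau H}P_0[h]e^{-i\tau H}$. We use the standard commutator
method \cite{Froehlich}. Differentiating (\ref{speed2}) at $\tau=0$ gives
$\pm i[H,P_0[h]]\le\eta H$ as a quadratic form on the domain of $H$. For the
bounded operator $H_\rho=H(1+\rho H)^{-1}$, $\rho>0$, it follows that
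\[
\pm i[H_\rho,P_0[h]]=\pm(1+\rho H)^{-1}\,i[H,P_0[h]]\,(1+\rho H)^{-1}
\le\eta H_\rho\,.
\]
By Gronwall's inequality $U_h^{0\dagger}H_\rho U_h^0\le e^\eta H_\rho$. The
limit $\rho\to0$ gives (\ref{U1}) for $\tau=0$, and translation in $x^+$ gives
it for all $\tau$. Next we write
\[
U^\tau_h-U^0_h=i\int_0^1dv\;U^\tau_{vh}\,\big(P_\tau[h]-P_0[h]\big)\,U^0_{(1-v)h}\,.
\]
Together with (\ref{speed2}) and (\ref{U1}) this gives (\ref{U2}). Finally, the
left hand side of (\ref{U3}) equals
$-2\,{\rm Re}\langle U_h^0X,(U^\tau_h-U^0_h)X\rangle$, so that (\ref{U3})
follows from (\ref{U1}) and (\ref{U2}).

\subsection{From the current to a scattering operator}
\label{sec:twostep}

In appendix \ref{appB} we construct, for every sufficiently large $T$, operators
$\Vi(T)$ and $\Vo(T)$ localised in
\be\label{Vloc}
-T<x^\pm<-T/3\quad(\Vi)\,,\qquad\qquad T/3<x^\pm<T\quad(\Vo)\,.
\ee
Both satisfy
\be\label{V}
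\|V\|\le1\,,\qquad V\Omega=\psi+O(T^{-\infty})\,,\qquad
\|VX\|_H+\|V^\dagger X\|_H\le CT^2\|X\|_H\,.
\ee
They depend only on $\psi$ and $T$. From now on $\Vi$ and $\Vo$ denote their
translates by $\bb$, which have the same properties with $\psi_\bb$ in place of
$\psi$. We define
\be\label{N}
D_\bb=\Vi-\Vo\,,\qquad\cN_\bb=\tfrac12D_\bb^\dagger D_\bb\,,\qquad0\le\cN_\bb\le2\,.
\ee

The wedge
\be
\cW_T=\{x^+<-T,\ x^->-T/12\}
\ee
is spacelike to $\Vi$. Let $g$ be supported in $\cW_T$, with
$\|g\|_{2r}\le T^c$ for some fixed $c$. Commutators of $J(g)$ with $P^0$ produce
time derivatives of $g$. Hence (\ref{Hbound}) implies
$\|J(g)^\dagger J(g)X\|\le CT^{2c}$ for $X=\Omega$ and $X=\psi_\bb$. For given
$N$ let $A$ be $J(g)$ times the spectral projection on $|J(g)|\le T^{N+2c}$.
Then $A$ is a bosonic element of $\cF(\cW_T)$, and
\be\label{clip}
\|A\|\le T^{N+2c}\,,\qquad
\|(J(g)-A)X\|\le\frac{\|J(g)^\dagger J(g)X\|}{T^{N+2c}}\le CT^{-N}\,.
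\ee
By (\ref{V}) and locality we have $A\psi_\bb=\Vi A\Omega+O(T^{-\infty})$. Since
$N$ is arbitrary,
\be\label{swap}
J(g)\psi_\bb=\Vi\,J(g)\Omega+O(T^{-\infty})\,.
\ee
The same holds with $\Vo$ for the reflected wedge $-\cW_T$.

Consider first $|t|\le T$. With smooth step functions varying on the scale $T$
we split $g_t=g_{\rm in}+g_{\rm mid}+g_{\rm out}$. The three parts are
supported in $x^+\le-2T$, $|x^+|\le3T$ and $x^+\ge2T$. In the middle strip we
have $|\Lambda^2\theta|\le3/(2T)$. There $1-\chi(\Lambda^2\theta)$ and its
$x^+$-derivatives up to order $r$ are $O(T^{-n_0})$. Each $x^-$-derivative of
$f_t$ gives a factor $\nu$, and thus
\be\label{mid}
\|g_{\rm mid}\|_r+\|\Theta(-x^+)g_{\rm mid}\|_r\le C\nu^rT^{1-n_0}\le C\nu^{-2}\,.
\ee
The packet has width $1/\nu$ in $x^-$. Cutting it off smoothly inside
$|x^-|<T/12$ therefore changes its norms by $O(T^{-\infty})$, and we can apply
(\ref{swap}) to $g_{\rm in}$ and $g_{\rm out}$. From (\ref{mid}) and
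$J(g_t)\Omega=0$ we get
\be\label{inout}
J(g_{\rm in})\Omega=\Phi_t+O(\nu^{-2})\,,\qquad
J(g_{\rm out})\Omega=-\Phi_t+O(\nu^{-2})\,.
\ee
Altogether $J(g_t)\psi_\bb=D_\bb\Phi_t+O(\nu^{-2})$.

For $t>T$ the function $f_t$ is concentrated at $x^+\approx-2\nu t$. It is
supported in $\cW_t$ up to a term whose norms are $O(t^{-\infty})$, because
$\nu\le t^{1/\delta}$. We use (\ref{swap}) with $t$ in place of $T$. Since
$J(f_t)\Omega=0$, this gives $J(f_t)\psi_\bb=O(t^{-\infty})$. The case $t<-T$
is the reflected one, and in both cases $\Phi_t$ is equally small by
(\ref{Phibounds}). Adding the remainder (\ref{rem}) we arrive at
\be\label{twostep}
\int_{|\bb|\le b_0}d^2b\int dt\,\|J(f_t)\psi_\bb-D_\bb\Phi_t\|^2
\le C\big(\nu^{-1+4\delta}+b_0^2\,\nu^{-3}\big)\,.
\ee
This is the separation into two steps, valid for the complete final state.

\subsection{Frozen configurations and the dipole formula}
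\label{sec:frozen}

We now show that $D_\bb$ almost commutes with $U_h^0$. Let $\Phi$ be a vector
with $\|\Phi\|_H<\infty$. Suppose that there are bosonic operators
$A\in\cF(\cW_T)$ and $A'\in\cF(-\cW_T)$, with norms bounded by a fixed power of
$T$, such that
\be\label{hyp}
A\Omega=\Phi+O(\nu^{-2})\,,\qquad A'\Omega=\Phi+O(\nu^{-2})\,.
\ee
By (\ref{clip}) and (\ref{inout}) this holds for $\Phi=\Phi_t$ with $|t|\le T$.

Let $0<\eta(h)\le1$. We start on the plane $x^+=-T$ and consider
\be
F(v)=A\,U(v)\,\psi_\bb\,,\qquad U(v)=U^{-T}_{vh/\|h\|_\infty}\,.
\ee
For $|v|\le T/4$, assumption (B) shows that $U(v)^\dagger AU(v)$ is localised in
$\{x^+<-T,\ x^->-T/3\}$. It therefore commutes with $\Vi$, and
\be\label{F}
F(v)=U(v)\,\Vi\,U(v)^\dagger A\Omega+O(T^{-\infty})\,.
\ee
In particular $\|F(v)\|\le\|A\Omega\|+O(T^{-\infty})$ in this range. For all
other $v$ we still have $\|F(v)\|\le\|A\|$.

On the proton state $P^+\le1$. The generator of $U(v)$ is bounded by $P^+$ and
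commutes with it, so $F$ contains only frequencies in $[-1,1]$. Its derivative
is thus the convolution of $F$ with a fixed Schwartz function. It follows that
$\|F'(v)\|\le C\|A\Omega\|+O(T^{-\infty})$ for $|v|\le1$. Comparing (\ref{F})
at $v=0$ and at $v=-\|h\|_\infty$ we find
\be\label{comm0}
\|[U_h^{-T},\Vi]\Phi\|\le C\eta\|\Phi\|+C\nu^{-2}\,.
\ee

To pass to the plane $x^+=0$ we write
\be\label{three}
[U_h^0,\Vi]\Phi=(U_h^0-U_h^{-T})\Vi\Phi+[U_h^{-T},\Vi]\Phi
+\Vi(U_h^{-T}-U_h^0)\Phi\,.
\ee
The first and last terms are estimated with (\ref{U2}), (\ref{U3}) and
(\ref{V}). The operator $\Vo$ is treated in the same way, using $A'$ and the
plane $x^+=T$. We obtain
\begin{align}
\|[U_h^0,D_\bb]\Phi\|^2&\le CT^5\eta\,\|\Phi\|_H^2+C\nu^{-4}\,,\label{comm1}\\
|\langle Y,[U_h^0,D_\bb]\Phi\rangle|&\le CT^3\eta\,\|Y\|_H\|\Phi\|_H
+C\nu^{-2}\|Y\|\,.\label{comm2}
\end{align}
Now we take $Y=U^0_hD_\bb\Phi$, for which $\|Y\|_H\le CT^2\|\Phi\|_H$ and
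$\|Y\|=\|D_\bb\Phi\|$. Expanding the square of
$D_\bb U_h^0\Phi=Y-[U_h^0,D_\bb]\Phi$ gives
\be\label{comm3}
\Big|\,\|D_\bb U_h^0\Phi\|^2-\|D_\bb\Phi\|^2\Big|
\le CT^5\eta\,\|\Phi\|_H^2+C\nu^{-2}(1+\|\Phi\|)\,.
\ee
For $\eta>1$ the bounds (\ref{comm1}) and (\ref{comm3}) hold trivially, since
$\|D_\bb\|\le2$.

Next we define the configurations. Choose a transverse resolution
$\nu^{-1}\le\ell\le1$ and a resolution $0<\xi\le1$ for momentum fractions. Let
$\omega\ge0$ be a fixed smooth function of compact support whose translates by
$\mathbb Z^2$ sum to 1. Put $\omega_j(\xf)=\omega((\xf-\xf_j)/\ell)$, where
$\xf_1,\dots,\xf_n$ are the points of $\ell\,\mathbb Z^2$ with $|\xf_j|\le\nu$.
Thus $n\le C\nu^4$. The commuting operators
\be
\hat z_j=P_0[\omega_j]/\nu
\ee
give the light-cone momentum in each cell in units of $\nu$. We resolve them
with
\be\label{G}
G_z=\prod_{j=1}^n(2\pi\xi^2)^{-1/4}\exp\Big[-\frac{(\hat z_j-z_j)^2}{4\xi^2}\Big]\,,
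\qquad\int d^nz\,G_z^2=1\,.
\ee
The photon wave function in this basis is
\be
\Psi_y(z)=G_z\Phi(y)\,.
\ee
Its square $\|\Psi_y(z)\|^2$ is the weight of the configuration $z$, and the
weights add up to the norm given in (\ref{norm}).

The Fourier transform of $G_z$ with respect to $z$ is a Gaussian times
$U^0_{h_a}$, where $h_a=\sum_ja_j\omega_j/\nu$. Plancherel's theorem gives
\begin{align}
\int d^nz\,\|D_\bb G_z\Phi\|^2&=\mathbb E\,\|D_\bb U^0_{h_a}\Phi\|^2\,,\label{P1}\\
\int d^nz\,\|[G_z,D_\bb]\Phi\|^2&=\mathbb E\,\|[U^0_{h_a},D_\bb]\Phi\|^2\,.\label{P2}
\end{align}
Here $\mathbb E$ is the average over independent centred Gaussian variables
$a_j$ of variance $1/4\xi^2$. Each point lies in a bounded number of cells, so
that $\eta(h_a)\le C\max_j|a_j|/(\ell\sqrt\nu)$. Moreover
$\mathbb E\max_j|a_j|\le\sqrt{2\ln2n}/2\xi$. Hence
\be\label{Eeta}
\mathbb E\,\eta(h_a)\le\frac{C\sqrt{\ln\nu}}{\ell\,\xi\sqrt\nu}\,.
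\ee
The number of cells enters only through a logarithm.

We can now state the result.

\medskip\noindent
{\bf Dipole formula.}
{\it Assume (A), (B) and (C). Let $\nu$ be sufficiently large, let $b_0\ge1$,
and put $\Delta=\nu^{-1/2+6\delta}/(\ell\xi)$. For both polarisations,
\be\label{main1}
\int_{|\bb|\le b_0}\!\!d^2b\;\Big|\,\Gamma_\gamma(\bb)
-e^2\!\int\frac{dy}{2\pi}|\hat\varphi(y)|^2\!\int d^nz\;
2\langle\Psi_y(z),\cN_\bb\Psi_y(z)\rangle\Big|\le Cb_0^2\,\Delta\,.
\ee
Each configuration of the final state comes from the same configuration of the
photon,
\be\label{main2}
\int_{|\bb|\le b_0}\!\!d^2b\int dt\int d^nz\;
\|G_zJ(f_t)\psi_\bb-D_\bb G_z\Phi_t\|^2\le Cb_0^2\,\Delta\,.
\ee
The operators $D_\bb$ and $\cN_\bb$ are independent of the photon and of the
resolution.}

\medskip
To complete the proof we insert (\ref{comm3}) in (\ref{P1}) with $\Phi=\Phi_t$
and integrate over $t$. The range $|t|>T$ contributes $O(T^{-\infty})$ by
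(\ref{Phibounds}). With (\ref{Eeta}) and $T^5(\ln\nu)^{3/2}\le C\nu^{6\delta}$
we get, uniformly in $\bb$,
\be
\int dt\;\Big|\,\|D_\bb\Phi_t\|^2-\int d^nz\,\|D_\bb G_z\Phi_t\|^2\Big|\le C\Delta\,.
\ee
By (\ref{Phit}) and Plancherel's theorem in $t$, the second term is the dipole
expression in (\ref{main1}), apart from the factor $e^2$. It remains to replace
$\|D_\bb\Phi_t\|^2$ by $\|J(f_t)\psi_\bb\|^2$. By (\ref{twostep}),
(\ref{Phibounds}) and the Cauchy--Schwarz inequality, the error after
integration over $t$ and $\bb$ is at most
$Cb_0^2\,\nu^{-1/2+2\delta}\sqrt{\ln\nu}$. This proves (\ref{main1}).
Similarly, (\ref{main2}) follows from (\ref{twostep}), (\ref{G}), (\ref{P2})
and (\ref{comm1}).

\subsection{Hadronic projectiles and the usual dipole formula}
\label{sec:hadron}

So far $\cN_\bb$ has been defined through the auxiliary operators $\Vi$ and
$\Vo$. We now show that it also describes hadronic scattering. Let $\phi$ be a
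fixed pion wave packet of the kind described in appendix \ref{appB}, boosted
along the 3-axis by a factor $\lambda$ proportional to $\nu$. Then
$\|\phi\|_H\le C$. Let $|{\rm in}\rangle$ and $|{\rm out}\rangle$ be the
scattering states formed from $\phi$ and $\psi_\bb$. The profile of the total
cross section is
\be
\Gamma_\pi(\bb)=2-2\,{\rm Re}\,\langle{\rm out}|{\rm in}\rangle
=\big\|\,|{\rm in}\rangle-|{\rm out}\rangle\big\|^2\,.
\ee

The in-state is the limit for $t\to\infty$ of the Haag--Ruelle creation
operator of $\phi$ at time $-t$, applied to $\psi_\bb$ \cite{Araki}. That
operator has polynomially bounded norm. Up to $O(t^{-\infty})$ it is localised
near $x^+=-\sqrt2\,t$, $x^-=0$, and hence spacelike to $\Vi(t)$. Therefore
\be\label{instate}
|{\rm in}\rangle=\lim_{t\to\infty}\Vi(t)\,\phi\,.
\ee

We need the rate of convergence uniformly in $\nu$. For this we apply the
construction of appendix \ref{appB} to the pion in its rest frame and boost the
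result. We obtain a bosonic operator $A(t)$ with $\|A(t)\|\le1$ and
$A(t)\Omega=\phi+O(t^{-\infty})$, uniformly in $\lambda$. It is localised in
$x^+<-\lambda t/3$, $x^->-t/\lambda$. For $\lambda\ge24$ it commutes with
$\Vi(t)$ and $\Vi(2t)$, so that
\[
\big(\Vi(2t)-\Vi(t)\big)\phi=A(t)\big(\Vi(2t)-\Vi(t)\big)\Omega+O(t^{-\infty})
=O(t^{-\infty})\,.
\]
Summing over $t=T,2T,4T,\dots$ gives $|{\rm in}\rangle=\Vi\phi+O(T^{-\infty})$.
The same argument applies to the out-state. Thus
$\Gamma_\pi(\bb)=\|D_\bb\phi\|^2+O(T^{-\infty})$.

The operator $A(T)$ and its outgoing counterpart satisfy (\ref{hyp}) with
$\Phi=\phi$. From (\ref{comm3}), (\ref{P1}) and (\ref{Eeta}) we conclude that,
uniformly in $\bb$,
\be\label{main3}
\Big|\,\Gamma_\pi(\bb)-\int d^nz\;2\langle G_z\phi,\cN_\bb\,G_z\phi\rangle\Big|
\le C\Delta\,,
\ee
with the same operator $\cN_\bb$ as in (\ref{main1}).

Let us compare this with the usual formula. If the quarks are treated as free,
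$\Phi(y)$ is the familiar quark-antiquark state with a cutoff on its mass. For
positions $\xf_1,\xf_2$ and momentum fraction $\alpha$, the operator $\hat z_j$
has the value
\be
w\,\big[\alpha\,\omega_j(\xf_1)+(1-\alpha)\,\omega_j(\xf_2)\big]\,.
\ee
The integral over $z$ then resolves the centre of the dipole, its size and
$\alpha$. The expectation value of $2\cN_\bb$ takes the place of the dipole
cross section per unit area. In the interacting theory the configurations are
general momentum distributions. Within a configuration $\cN_\bb$ still acts on
all variables which $z$ does not fix, for instance spin and flavour.

The resolution can be refined as the energy grows. The bound $\Delta$ tends to
zero whenever $\ell\xi\gg\nu^{-1/2+6\delta}$. For example,
$\ell=\xi=\nu^{-1/8}$ gives $\Delta=\nu^{-1/4+6\delta}$.

Our formula is local in impact parameter. Suppose in addition that
$\Gamma_\gamma(\bb)\le C\nu^ce^{-\mu|\bb|}$ with fixed $c$ and $\mu>0$. This is
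the finite range property on which the Froissart--Martin bound rests
\cite{Martin}, and we have not derived it here. Then the region
$|\bb|>\nu^\delta$ is negligible in (\ref{flux}). With $b_0=\nu^\delta$,
eq.\ (\ref{main1}) gives the total cross section with an error
$O(\nu^{-1/2+8\delta}/\ell\xi)$.

\section{Summary}
\label{sec:sum}

We have derived a dipole formula for quasi-real and virtual photon-proton
scattering from the assumptions of section \ref{sec:ass}. The frozen variable
is the transverse density of light-cone momentum. Its motion is limited by the
operator inequality (\ref{speed}), and the creation of the target changes it
very little. As a result the absorption profile is an incoherent sum over
configurations, (\ref{main1}). The corresponding statement for the final state
is (\ref{main2}). The photon enters only through a vacuum state whose norm is
fixed by $e^+e^-$ annihilation. The target enters only through a bounded
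operator, which by (\ref{main3}) is the same for photons and pions.

At fixed resolution the error is $O(s^{-1/2+\epsilon})$. The exponent agrees
with the Regge estimate of the subleading terms in \cite{EN1}, although we have
not bounded those diagram classes separately. Since we never decompose the
current correlator, the rescattering term and ${\cal M}^{(b)}$ of \cite{EN1}
are contained in our formula. However large they are at low $Q^2$, they spoil
neither the separation into two steps nor the incoherent sum. Their effect is
confined to the wave function and to the action of $\cN_\bb$ within a
configuration.

Several questions remain open. We have not determined the size of these two
terms relative to the lowest order model. We have not shown that $\cN_\bb$
reduces to a function of a single dipole size, and so the bound on
$\sigma_L/\sigma_T$ in \cite{EN2} does not follow from our result. Finally,
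our estimates are asymptotic. Their constants would have to be evaluated before
one could draw conclusions about the accuracy of the formula at present
energies.

\begin{appendix}
\numberwithin{equation}{section}

\section{Cross sections and the remainder}
\label{appA}

We use covariantly normalised proton states, the measure
$d\tilde p=dp^-d^2p/((2\pi)^32p^-)$, and the hadronic tensor
\be
4\pi W^{\mu\nu}=\int d^4x\,e^{iqx}\langle p|J^\mu(x)J^\nu(0)|p\rangle\,.
\ee
The polarisation vectors (\ref{pol}) are real. Only the symmetric part of
$W^{\mu\nu}$ enters, and it is independent of the proton spin. With
$x_B=Q^2/2pq$ we have
\be\label{A2}
W\equiv\varepsilon_\mu\varepsilon_\nu W^{\mu\nu}=
\begin{cases}
F_1+(\varepsilon\cdot p)^2F_2/pq&({\rm T})\\[1mm]
\big[(1+2x_Bp^+/q^+)^2F_2/2x_B-F_1\big]/Q^2&({\rm L})\,.
\end{cases}
\ee
At fixed $Q^2$ the quantity $\sigma=4\pi^2\aem W/(q^+p^-)$ is $\sigma_T$ or
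$\sigma_L/Q^2$, up to kinematic corrections suppressed by $1/s$. We define
\be
\bar\sigma(y)=\int d\tilde p\,|\psi(p)|^2\int d\tilde q\,|u|^2\,\sigma(p,q)\,,
\qquad q^-=-y/2\nu\,.
\ee

Changing $t$ in (\ref{Gamma}) amounts to translating the proton by $2\nu t$ in
$x^+$. The integrations over $t$ and $\bb$ therefore set $p^-$ and $\pf$ equal
in the amplitude and its conjugate. The Fourier transform of $f_0$ is
$\varepsilon\,u\,\hat\varphi/w$, and so
\be
\int dt\,d^2b\,\|J(f_t)\psi_\bb\|^2=\frac1{2\nu}\int d\tilde p\,
\frac{|\psi(p)|^2}{2p^-}\int\frac{d^4q}{(2\pi)^4}\,
\frac{|u\,\hat\varphi|^2}{w^2}\,4\pi W\,.
\ee
With $d^4q=dq^+d^2q\,dy/2\nu$ this gives (\ref{flux}). The normalisation of
$\varphi$ has not been used.

We turn to (\ref{rem}). The function $f_t^{\rm rem}$ has the form (\ref{f}) with
the $x^+$-profile $\varphi_t(\theta)=\varphi(t+\theta)\chi(\Lambda^2\theta)$.
Its Fourier transform is
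\be
\hat\varphi_t(y)=\Lambda^{-2}\int dy'\,\hat\varphi(y')\,e^{iy't}\,
\hat\chi\big((y-y')/\Lambda^2\big)\,.
\ee
For large $\nu$ it is supported in $\Lambda^2\le y\le3\Lambda^2$, and
$\int dt\,|\hat\varphi_t(y)|^2\le C\Lambda^{-4}$. Let $Z(a)$ be the vector
obtained from $J(f_t^{\rm rem})\psi_\bb$ by replacing $\varphi_t(\theta)$ with
$\varphi_t(\theta+a)$. We have
\be
\|Z(0)\|^2\le2\int_0^\infty da\,\|Z\|\,\|Z'\|
\le\int da\,\big(\Lambda^2\|Z\|^2+\Lambda^{-2}\|Z'\|^2\big)\,.
\ee
After integration over $\bb$ both terms are of the form (\ref{flux}), the second
with an extra factor $y^2\le9\Lambda^4$. Integrating also over $t$ we find
\be\label{A7}
e^2\int dt\,d^2b\,\|J(f_t^{\rm rem})\psi_\bb\|^2
\le\frac C{\Lambda^2}\int_{\Lambda^2}^{3\Lambda^2}dy\;\bar\sigma(y)\,.
\ee

At fixed $p$ and $\qf$ we change variables from $(w,y)$ to $(Q^2,x_B)$, using
\[
Q^2=wy+\qf^2\,,\qquad2pq=2\nu wp^--yp^+/\nu-2\pf\cdot\qf\,.
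\]
For large $\nu$ this map is one-to-one, and
$dw\,dy/\Lambda^2\le C\,dQ^2dx_B/(Q^2x_B)$. In its image the ratios
$Q^2/\Lambda^2$ and $x_B\nu/\Lambda^2$ lie between fixed positive constants.
Positivity gives $0\le2x_BF_1\le(1+4x_B^2/Q^2)F_2$, so that (\ref{A2}) implies
$\sigma\le CF_2/(\nu x_B)$ there. By (\ref{short}) the right hand side of
(\ref{A7}) is at most
\be
\frac C\nu\Big(\frac{\nu}{\Lambda^2}\Big)^2=C\nu^{-1+4\delta}\,.
\ee
This proves (\ref{rem}).

\section{Local contractions creating a one-particle state}
\label{appB}

We use the standard wave packets of Haag--Ruelle theory \cite{Araki},
\be
\psi=\int d^4x\,\beta(x)\,O(x)\,\Omega\,,\qquad\|\psi\|=1\,.
\ee
Here $O$ is a bounded, strictly local operator with the charges of the hadron.
The Fourier transform $\tilde\beta$ is smooth and is supported in a small
neighbourhood $\Sigma$ of the momentum of the hadron at rest. We take $\Sigma$
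so small that three conditions hold. It meets the spectrum of the charge sector
only on the mass shell $p^0=E_p$. All velocities in it are below $1/20$.
Differences of its points meet the energy-momentum spectrum only at the origin.

Let $\beta_t$ have the Fourier transform $\tilde\beta(p)\,e^{i(p^0-E_p)t}$, and
put $B_t=\int d^4x\,\beta_t(x)O(x)$. The first condition gives
$B_t\Omega=\psi$. By the third, $B_t^\dagger\psi$ is a multiple of $\Omega$,
with coefficient $\langle B_t\Omega,\psi\rangle=1$. Hence
\be\label{B2}
B_t\Omega=\psi\,,\qquad B_t^\dagger B_t\,\Omega=\Omega\,.
\ee

We take $t=-T$ for $\Vi$ and $t=T$ for $\Vo$. The function $\beta_t$ and its
first derivatives are bounded uniformly in $t$. Its phase is stationary only at
$x^0=t$, $\vec x=\vec v\,t$ with $|\vec v|<1/20$. Outside the region
$|x^0-t|\le T/8$, $|\vec x|\le T/8$, integration by parts gives
$|\beta_t(x)|\le C_N(T+|x|)^{-N}$ for every $N$. We cut $\beta_t$ off smoothly
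outside this region and call the resulting operator $B$. For large $T$ it is
localised in $|x^0-t|\le T/5$, $|\vec x|\le T/5$, which lies in the region
(\ref{Vloc}). Moreover
\be\label{B3}
\|B-B_t\|=O(T^{-\infty})\,,\qquad\|B\|+\|[P^\mu,B]\|\le CT^4\,.
\ee

Now we define
\be
V=2B\,(1+B^\dagger B)^{-1}\,.
\ee
This operator belongs to the same local algebra as $B$ and has the same
statistics. We have $\|V\|\le1$, because $2\sqrt a/(1+a)\le1$ for $a\ge0$. From
$V-B=\frac12V(1-B^\dagger B)$, (\ref{B2}) and (\ref{B3}) we obtain
$V\Omega=\psi+O(T^{-\infty})$.

With $Y=(1+B^\dagger B)^{-1}$ we have
\be
[H,V]=2[H,B]\,Y-2BY\big([H,B^\dagger]B+B^\dagger[H,B]\big)Y\,.
\ee
The operators $Y$, $2BY$ and $BYB^\dagger$ have norm at most 1. Thus
$\|[H,V]\|\le5\|[H,B]\|\le CT^4$. Since $H\ge1$, it follows that
$\|HVH^{-1}\|\le CT^4$. Interpolating with $\|V\|\le1$ gives
$\|H^{1/2}VH^{-1/2}\|\le CT^2$. The same argument applies to $V^\dagger$, and
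this completes the proof of (\ref{V}).

\end{appendix}

\begin{thebibliography}{99}

\bibitem{NZ}
N.~N.~Nikolaev and B.~G.~Zakharov, Z.\ Phys.\ C {\bf 49} (1991) 607.

\bibitem{Mueller}
A.~H.~Mueller, Nucl.\ Phys.\ B {\bf 415} (1994) 373.

\bibitem{Gribov}
V.~N.~Gribov, Sov.\ Phys.\ JETP {\bf 30} (1970) 709.

\bibitem{Ioffe}
B.~L.~Ioffe, Phys.\ Lett.\ B {\bf 30} (1969) 123.

\bibitem{GW}
M.~L.~Good and W.~D.~Walker, Phys.\ Rev.\ {\bf 120} (1960) 1857.

\bibitem{MP}
H.~I.~Miettinen and J.~Pumplin, Phys.\ Rev.\ D {\bf 18} (1978) 1696.

\bibitem{BKS}
J.~D.~Bjorken, J.~B.~Kogut and D.~E.~Soper, Phys.\ Rev.\ D {\bf 3} (1971) 1382.

\bibitem{EN1}
C.~Ewerz and O.~Nachtmann, {\sl Towards a Nonperturbative Foundation of the
Dipole Picture: I. Functional Methods}, arXiv:hep-ph/0404254.

\bibitem{EN2}
C.~Ewerz and O.~Nachtmann, {\sl Towards a Nonperturbative Foundation of the
Dipole Picture: II. High Energy Limit}, arXiv:hep-ph/0604087.

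\bibitem{Balitsky}
I.~Balitsky, Nucl.\ Phys.\ B {\bf 463} (1996) 99.

\bibitem{BC}
I.~Balitsky and G.~A.~Chirilli, Phys.\ Rev.\ D {\bf 83} (2011) 031502.

\bibitem{BLP}
G.~Beuf, T.~Lappi and R.~Paatelainen, arXiv:2103.14549 and arXiv:2204.02486.

\bibitem{ABCT}
T.~Altinoluk, G.~Beuf, A.~Czajka and A.~Tymowska, arXiv:2212.10484.

\bibitem{Chirilli}
G.~A.~Chirilli, arXiv:2603.23428.

\bibitem{BLMT}
M.~Bertilsson, T.~Lappi, H.~M\"antysaari and X.-B.~Tong, arXiv:2601.07302.

\bibitem{CCP}
L.~Cornalba, M.~S.~Costa and J.~Penedones, arXiv:0911.0043.

\bibitem{FLPW}
T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang, JHEP {\bf 09} (2016) 038
[arXiv:1605.08072].

\bibitem{CTT}
H.~Casini, E.~Test\'e and G.~Torroba, J.\ Phys.\ A {\bf 50} (2017) 364001
[arXiv:1703.10656].

\bibitem{Nakayama}
Y.~Nakayama, arXiv:2611.39283, section 2.2.

\bibitem{MSS}
J.~Maldacena, S.~H.~Shenker and D.~Stanford, JHEP {\bf 08} (2016) 106
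[arXiv:1503.01409].

\bibitem{Araki}
H.~Araki, {\sl Mathematical Theory of Quantum Fields}, Oxford University Press,
1999.

\bibitem{FH}
K.~Fredenhagen and J.~Hertel, Commun.\ Math.\ Phys.\ {\bf 80} (1981) 555.

\bibitem{DSW}
W.~Driessler, S.~J.~Summers and E.~H.~Wichmann, Commun.\ Math.\ Phys.\
{\bf 105} (1986) 49.

\bibitem{GrossW}
D.~J.~Gross and F.~Wilczek, Phys.\ Rev.\ D {\bf 9} (1974) 980.

\bibitem{Witten}
E.~Witten, Rev.\ Mod.\ Phys.\ {\bf 90} (2018) 045003 [arXiv:1803.04993].

\bibitem{Froehlich}
J.~Fr\"ohlich, Commun.\ Math.\ Phys.\ {\bf 54} (1977) 135.

\bibitem{Martin}
A.~Martin, Nuovo Cim.\ A {\bf 42} (1966) 930.

\end{thebibliography}
\end{document}
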